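# Momentum and Winding Amplitudes of 2D String Theory from $W_\infty$ Ward Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $W_\infty$ Ward identities of 2D string theory on a circle are solved at all genera for amplitudes containing both momentum and winding tachyons. No higher-genus connectivity matrix is used as input. Assuming the form of the identities and rational dependence on the radius, we prove that there are exactly two solutions. A sphere amplitude calculated in Liouville theory selects one of them. It is a double sum over partitions, and it reduces to the matrix model result when only one kind of tachyon is present.

## 1 Introduction

Thermal backgrounds, T-duality and winding condensation are hard to follow beyond the lowest genera in critical string theory. Two-dimensional string theory offers a setting where they can be studied to all orders, because of its $W_\infty$ symmetry [1,2]. On a circle of radius $R$ it has two kinds of tachyons, with momenta $k=n/R$ and with windings $p=wR$.

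Several methods are available for one kind at a time. The matrix model gives the momentum amplitudes on the line [3] and on the circle [4], and its twisted version gives the winding amplitudes [5]. The model perturbed by both kinds is not integrable in the same way [6]. In the continuum approach on the line, Hamada [7] argued that the Ward identities reproduce the matrix model at every genus, up to leg factors. He guessed the higher-genus boundary terms, called connectivity matrices, and checked the result to genus three. More recently, the amplitudes on the line have been written as intersection numbers [8], and momentum amplitudes on the circle have been tested numerically [9]. We know of no all-genus formula for amplitudes containing both kinds.

In this paper we extend Hamada's relation to these mixed amplitudes. After the leg factors $\Gamma(-k)/\Gamma(k)$ and $\Gamma(-p)/\Gamma(p)$ are removed, the amplitudes of all genera and multiplicities are generated by

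$$Z=\sum_{\lambda,\nu}C_{\lambda\nu}\,s_\lambda(t)\,s_\lambda(\bar t)\,s_\nu(u)\,s_\nu(\bar u),\tag{1}$$

$$C_{\lambda\nu}=\prod_{c\in\lambda}G_{1/R}\Big(x+\frac cR\Big)\prod_{c'\in\nu}G_R(Rx+Rc')\prod_{c\in\lambda,\ c'\in\nu}f\Big(x+\frac cR+c'\Big),\tag{2}$$

$$G_k(y)=\frac{\Gamma(y+\frac12+\frac k2)}{\Gamma(y+\frac12-\frac k2)},\qquad f(y)=\frac{y^2-\frac14(1+1/R)^2}{y^2-\frac14(1-1/R)^2}.\tag{3}$$

Here $t,\bar t$ are the momentum couplings and $u,\bar u$ the winding couplings. The $s_\lambda$ are Schur functions, and $c,c'$ run over the contents (column minus row) of the boxes of the partitions $\lambda,\nu$. The parameter $x$ is proportional to the cosmological constant, and all expressions are series in $1/x$. The first two products in (2) are known [4,5]. The third is new.

The strategy is as follows. We state four conditions: the genus expansion, rational dependence on $R$, the $W_{2,2}$ identity, and the polynomial form of the identity at integer momentum. The last two extend the boundary analysis of [7] to the circle, and we take them as hypotheses. From the four conditions we prove that $Z$ is either (1) or the same expression with $f$ replaced by $1$. We then decide between the two by a world-sheet calculation, which also tests the hypotheses.

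## 2 Physical States and $W_\infty$ Currents

We use the conventions of [7], in which the self-dual radius is $R=1$. The normalized tachyons are

$$T^\pm_n=\frac{\Lambda(k)}{\pi}\int d^2z\,e^{(2-k)\phi\pm ik(X_L+X_R)},\qquad U^\pm_w=\frac{\Lambda(p)}{\pi}\int d^2z\,e^{(2-p)\phi\pm ip(X_L-X_R)},\tag{4}$$

where $n,w$ are positive integers and $\Lambda(k)=\Gamma(k)/\Gamma(-k)$. For generic $R$, level matching leaves no physical state carrying both momentum and winding.

The currents $W_{n,m}$ are products of a left-moving discrete state and a right-moving ground ring element [1]. They carry momentum $n-m$, so $W_{n,n}$ exists at every radius. So does its mirror image, with left and right exchanged.

Further identities appear at rational radii. Let $R=r/q$ with $r,q$ coprime. Then $T^+_r$ has the integer momentum $q$, where $\Lambda$ vanishes. By the higher equations of motion of Liouville theory [10], this operator is a total derivative. It plays the role of the member $W_{q,0}$ of the family. At $R=1$ its Ward identities are the $W$-constraints of [4].

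## 3 Scattering Amplitudes of Tachyons

We define

$$Z=\Big\langle\exp\sum_n\big(t_nT^+_n+\bar t_nT^-_n+u_nU^+_n+\bar u_nU^-_n\big)\Big\rangle,$$

normalized to $1$ at zero couplings. Momentum and winding are conserved. The string coupling is absorbed in $x$, which corresponds to $-i\mu$ in the matrix model.

**(I) Scaling and duality.** A connected amplitude of genus $g$ with $N$ operators is proportional to $x^{\kappa-j}$. Here $j=2g-2+N$, and $\kappa$ is the sum of the $k$'s and $p$'s of the $+$ operators. We call $j$ the *order*. The operators and $x$ are normalized so that on the sphere

$$\langle T^+_nT^-_n\rangle=n\,x^k,\qquad\langle T^\pm_{n_1+n_2}T^\mp_{n_1}T^\mp_{n_2}\rangle=R\,k\,k_1k_2\,x^{k-1},\quad k=k_1+k_2.\tag{5}$$

The amplitudes are invariant under T-duality, $(T,U,x,R)\to(U,T,Rx,1/R)$.

**(II) Dependence on the radius.** At fixed genus and fixed integers $n_i,w_i$, the coefficient of $x^{-j}$ is a rational function of $R$, once the factors $x^k$ and $(Rx)^p$ of the $+$ operators are removed.

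Condition (I) is the standard KPZ scaling and duality. Condition (II) is an assumption. It holds for the matrix model amplitudes of one kind [4,11].

It is convenient to regard $Z$ as an operator. We introduce two commuting sets of oscillators, $[\alpha_n,\alpha_m]=[\beta_n,\beta_m]=n\delta_{n+m,0}$, with level operators $L$ and $\tilde L$, and write

$$Z=\langle0|e^{\sum(\bar t_n\alpha_n+\bar u_n\beta_n)}\,\mathcal S\,e^{\sum(t_n\alpha_{-n}+u_n\beta_{-n})}|0\rangle.$$

The operator $\mathcal S$ preserves both levels. The scaling in (I) says that

$$\mathcal S=x^{L/R}(Rx)^{R\tilde L}:\!\exp\sum_{j\ge1}x^{-j}F_j\!:,\tag{6}$$

where the coefficients of $F_j$ are the connected amplitudes of order $j$. Each monomial of $F_j$ has a *degree*, its number of oscillators, which is at most $j+2$ and has the parity of $j$.

We use the fermionic basis [12], defined by $e^{\sum t_n\alpha_{-n}}|0\rangle=\sum s_\lambda(t)|\lambda\rangle$. The state $|\lambda\rangle$ has particles at the sites $\lambda_a-a+\frac12$, $a\ge1$. The operator $\alpha_{-n}$ moves one particle up by $n$ to an empty site, with a sign. This adds to $\lambda$ a *ribbon* of $n$ boxes with consecutive contents.

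The charges

$$Q_m(\lambda)=\sum_a\Big[\big(\lambda_a-a+\tfrac12\big)^m-\big(-a+\tfrac12\big)^m\Big]$$

are the eigenvalues of operators given by [13]

$$\sum_{m\ge1}\frac{z^m}{m!}Q_m=\frac1{\varsigma(z)}\Big([y^0]:\!\exp\sum_{n\ne0}\frac{\varsigma(nz)}n\alpha_ny^{-n}\!:-1\Big),\qquad\varsigma(z)=2\sinh\frac z2.\tag{7}$$

Thus the monomials of $Q_m$ have degree at most $m+1$ and the parity of $m+1$. In particular

$$Q_2=\sum_{n,m>0}\big(\alpha_{-n}\alpha_{-m}\alpha_{n+m}+\alpha_{-n-m}\alpha_n\alpha_m\big).\tag{8}$$

We write $\tilde Q_m$ for the same operators built from $\beta$.

## 4 Ward Identities of $W_\infty$ Symmetry

Let us first consider $W_{2,2}$. Its boundary terms are given by eq. (21) of [7]. They have three legs, and they join two tachyons of one chirality or split one into two. The terms in which one leg is the cosmological operator cancel by momentum conservation. No higher-genus connectivity matrix enters. On the circle the momentum integrals become sums, and the terms assemble into $[Q_2,\mathcal S]$.

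A three-leg term cannot contain both $T$ and $U$, because momentum and winding are conserved separately. The current and its mirror image act on the winding modes with opposite relative signs, as $\partial X$ and $\bar\partial X$ do. Their sum and difference give the following.

**(III) The $W_{2,2}$ identity.**

$$[Q_2,\mathcal S]=[\tilde Q_2,\mathcal S]=0.\tag{9}$$

We next consider $T^+_r$ at $R=r/q$. In the analysis of [7], a boundary term comes from a subsurface on which the Liouville momentum is conserved. The subsurface carries a non-negative integer number of cosmological operators, so its connectivity matrix is a polynomial in $x$. The identity replaces $T^+_r$ by an operator with such coefficients acting on the $-$ legs.

We allow winding legs in these terms, with arbitrary coefficients. We use the identity only when the total winding of the $U^+$ is less than $q$. No subset of the $U^+$ or of the $U^-$ then has an integer value of $\sum p$, so they have no leg poles of their own.

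**(IV) The identity at integer momentum.** Let $R=r/q$. On the states with $\tilde L<q$,

$$\mathcal S\,\alpha_{-r}=\mathcal W(x)\,\mathcal S,\tag{10}$$

where the matrix elements of $\mathcal W(x)$ are polynomials in $x$.

Nothing else is assumed about $\mathcal W$. To describe the solutions, let $C^{(\gamma)}$ denote (2) with $f$ replaced by $f^\gamma$. The next section proves the following statement.

> *Conditions (I)–(IV) have exactly two solutions. They are (1) with the coefficients $C^{(0)}$ and $C^{(1)}$.*

## 5 Solutions of the Ward Identities

### Existence

Let $\gamma(R)=\gamma(1/R)$ be any rational function. The operator with eigenvalues $C^{(\gamma)}_{\lambda\nu}$ is diagonal, so it satisfies (III). T-duality is evident from (2) and (3).

The products telescope along each row of $\lambda$ and $\nu$. Taylor expansion then gives

$$\begin{aligned}\log C^{(\gamma)}={}&\sum_{m\ge1}\frac{Q_m}{m!R^m}\partial_x^m\log\Gamma(x+\tfrac12)+\sum_{m\ge1}\frac{\tilde Q_m}{m!}\partial_x^m\log\Gamma(Rx+\tfrac12)\\&+\gamma\sum_{m,m'\ge1}\frac{Q_m\tilde Q_{m'}}{m!\,m'!\,R^m}\partial_x^{m+m'}\log x.\end{aligned}\tag{11}$$

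The Stirling series of $\log\Gamma(y+\frac12)$ consists of $y\log y-y$, a constant, and odd negative powers of $y$. The logarithms in (11) give the prefactor of (6). By (7), the coefficient of $x^{-j}$ in (11) has degree at most $j+2$ and the parity of $j$.

On exponentiating, the $F_j$ are sums of connected Wick graphs. A connected graph with $v$ vertices of orders $j_i$ has at least $v-1$ contractions. Its degree is therefore at most

$$\sum_i(j_i+2)-2(v-1)=j+2,$$

with the correct parity. The first-order term is $F_1=Q_2/2R^2+R\tilde Q_2/2$, which gives (5). This proves (I), and (II) follows from (11).

It remains to check (IV). Let $R=r/q$, and let $\lambda'$ be $\lambda$ with a ribbon of $r$ boxes of mean content $\bar c$ added. Put $E=x+\bar c/R$ and $g(y)=(y+\frac12)/(y-\frac12)$. Since $f(y)=g(y+\frac1{2R})/g(y-\frac1{2R})$, we have

$$\frac{C^{(\gamma)}_{\lambda'\nu}}{C^{(\gamma)}_{\lambda\nu}}=G_q(E)\Big[\prod_{c'\in\nu}\frac{g(E+\frac q2+c')}{g(E-\frac q2+c')}\Big]^\gamma.\tag{12}$$

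Condition (IV) asks that this ratio be a polynomial. It is one for $\gamma=0$.

For $\gamma=1$, let $m_b=\nu_b-b+\frac12$, and let $d$ be at least the number of rows of $\nu$. Telescoping along the rows turns (12) into

$$\frac{\prod_{b\le d+q}(E+\frac q2+m_b)}{\prod_{b\le d}(E+\frac q2+m_b-q)}.\tag{13}$$

If some site $m_b-q$ were empty, a ribbon of $q$ boxes could be removed from $\nu$. This is impossible for $|\nu|<q$. Hence every factor of the denominator cancels, and (IV) holds. Formula (13) gives the connectivity matrices of (10) at all genera, including those with winding legs.

### Diagonal form

We now start from an arbitrary solution. We first show that an operator $A$ of degree at most $d$, which preserves the level and commutes with $Q_2$, is diagonal in the basis $|\lambda\rangle$.

Let $\lambda\ne\lambda'$ have equal size and equal $Q_2$. In all other cases $\langle\lambda'|A|\lambda\rangle$ vanishes at once. Choose a site $y$ that is occupied in $\lambda'$ and empty in $\lambda$. For large $n$, let $\lambda'_l$ be $\lambda'$ with this particle moved to $y+ln$.

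The $(d+1)$-fold commutator of $A$ with $\alpha_{-n}$ vanishes. Take its matrix element between $\langle\lambda'_{d+1}|$ and $|\lambda\rangle$. In $\lambda'_l$ with $l\ge1$, only the distant particle can be lowered by $n$. We obtain

$$\sum_{l=0}^{d+1}\pm\binom{d+1}l\langle\lambda'_l|A\,\alpha_{-n}^l|\lambda\rangle=0.\tag{14}$$

Consider a term with $l\ge1$, and let the successive moves in $\alpha_{-n}^l|\lambda\rangle$ start from the sites $z_1,\dots,z_l$. Conservation of $Q_2$ requires $\sum_i(2nz_i+n^2)=2lny+l^2n^2$, that is,

$$\sum_{i=1}^l\big[z_i-(i-1)n\big]=ly.$$

Each bracket is at most the highest occupied site of $\lambda$. Since their sum is fixed, all the brackets are bounded independently of $n$. For large $n$ this forces every move to act on the same particle. Then $z_i=z_1+(i-1)n$, and so $z_1=y$. But $y$ is empty in $\lambda$.

Only $l=0$ survives in (14), and therefore $\langle\lambda'|A|\lambda\rangle=0$.

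Each coefficient of the $1/x$ expansion in (6) has bounded degree. We apply the argument to its matrix elements between fixed $\beta$ states, and then with $\alpha$ and $\beta$ exchanged. It follows that $\mathcal S$ is diagonal. Thus $Z$ has the form (1) with some coefficients $C_{\lambda\nu}$, and (IV) says that $C_{\lambda'\nu}/C_{\lambda\nu}$ is a polynomial in $x$.

### Induction on the order

Suppose that two solutions agree below order $j\ge2$. Their ratio is

$$1+x^{-j}\Delta(\lambda,\nu)+\cdots,$$

where $\Delta$ is the difference of their $F_j$. It is a diagonal operator of degree at most $j+2$.

We expand $\Delta$ in the normalized characters of the symmetric groups,

$$P_\rho(\lambda)=\frac{|\lambda|!}{(|\lambda|-|\rho|)!}\,\frac{\chi^\lambda(\rho,1,\dots,1)}{\dim\lambda},$$

with $P_\rho(\lambda)=0$ for $|\lambda|<|\rho|$. The character table is invertible. Hence the $P_\rho$ with $|\rho|\le s$ form a basis of the functions on partitions of size at most $s$, and there is a unique expansion

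$$\Delta(\lambda,\nu)=\sum_{\rho,\sigma}c_{\rho\sigma}(R)\,P_\rho(\lambda)P_\sigma(\nu).\tag{15}$$

By the Frobenius formula, the diagonal operator $P_\rho$ maps $e^{\alpha_{-1}}|0\rangle$ to $\prod_i\alpha_{-\rho_i}\,e^{\alpha_{-1}}|0\rangle$. Applying (15) to $e^{\alpha_{-1}+\beta_{-1}}|0\rangle$, we see that $c_{\rho\sigma}$ is the coefficient in $\Delta$ of the monomial

$$\prod_i\alpha_{-\rho_i}\prod_i\beta_{-\sigma_i}\;\alpha_1^{|\rho|}\beta_1^{|\sigma|}.$$

It is therefore rational in $R$. It vanishes unless

$$|\rho|+\ell(\rho)+|\sigma|+\ell(\sigma)\le j+2,\tag{16}$$

where $\ell$ is the number of rows.

On partitions with at most $d$ rows, $P_\rho$ is a polynomial in $\lambda_1,\dots,\lambda_d$ that is symmetric in the variables $\lambda_a-a$ [14]. Adding $r$ boxes to the first row adds a ribbon. A polynomial that is periodic in $\lambda_1$ is independent of it, and by symmetry it is then independent of every row. We thus have:

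$(*)$ A finite combination of the $P_\rho$ that is invariant under adding ribbons of $r$ boxes is constant.

Now take $q=j-1$, $R=r/q$ and $|\nu|\le j-2$. The ratios $C_{\lambda'\nu}/C_{\lambda\nu}$ of the two solutions differ by

$$x^{q-j}\big[\Delta(\lambda',\nu)-\Delta(\lambda,\nu)\big]+\text{lower powers}.\tag{17}$$

The displayed power is $x^{-1}$, so its coefficient vanishes by (IV). By $(*)$, $\Delta(\lambda,\nu)$ is independent of $\lambda$. This holds for infinitely many $r$, and so (II) gives, at every radius,

$$c_{\rho\sigma}=0\qquad\text{for }\rho\ne\emptyset,\quad|\sigma|\le j-2.$$

T-duality gives the same statement with $\rho$ and $\sigma$ exchanged. The normalization of $Z$ gives $c_{\emptyset\emptyset}=0$.

A nonzero coefficient must therefore have $|\rho|,|\sigma|\ge j-1$. Then (16) gives $2j\le j+2$. The only possibility is $j=2$ and $\rho=\sigma=(1)$.

Orders zero and one are fixed by (5). A solution is consequently determined by the single function $\gamma(R)$ defined by

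$$\frac{C_{\square\square}}{C_{\square\emptyset}\,C_{\emptyset\square}}=1-\frac{\gamma(R)}{Rx^2}+\cdots,\tag{18}$$

where $\square$ is the one-box partition. This function is rational, and $\gamma(R)=\gamma(1/R)$.

### The two values of $\gamma$

We compare the solution with $C^{(\gamma)}$ for the same $\gamma(R)$. For $\nu=\emptyset$ the ratio (12) is a polynomial. For $\nu=\square$ and $q=2,3$ it is

$$G_q(E)\Big[1-\frac q{E^2-\frac14(q-1)^2}\Big]^\gamma=\text{polynomial}+\frac{q^2}2\gamma(\gamma-1)\,x^{q-4}+\cdots,\tag{19}$$

since $G_2=E^2-\frac14$ and $G_3=E(E^2-1)$.

The induction step at order $j$ used (IV) only through the coefficient of $x^{-1}$ for $q=j-1$. For $C^{(\gamma)}$ this coefficient vanishes when $j=2,3$. The solution therefore agrees with $C^{(\gamma)}$ through order three.

Let $\Delta$ be their difference at order four. Equations (17) and (19) give

$$\Delta(\lambda',\square)-\Delta(\lambda,\square)=-\frac{q^2}2\gamma(\gamma-1).$$

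We apply $(*)$ to $\Delta(\lambda,\square)+\frac{q^2}{2r}\gamma(\gamma-1)|\lambda|$ and find

$$\Delta(\square,\square)-\Delta(\emptyset,\square)=-\frac q{2R}\,\gamma(\gamma-1)\qquad\text{at }R=\frac rq,\quad q=2,3.\tag{20}$$

The left side is one rational function of $R$. Both versions of (20) hold at infinitely many radii, so both hold identically. They are compatible only if $\gamma(\gamma-1)=0$.

Hence $\gamma\equiv0$ or $\gamma\equiv1$. Both values give solutions, and each determines its solution uniquely. This completes the proof.

## 6 Mixed Amplitudes

For $\gamma=0$ all connected mixed amplitudes vanish. To decide between the solutions we compare two connected sphere amplitudes, each divided by its two-point amplitudes:

$$\mathcal A_{\rm mix}=\frac{\langle T^+_1T^-_1U^+_1U^-_1\rangle}{\langle T^+_1T^-_1\rangle\langle U^+_1U^-_1\rangle}=-\frac\gamma{Rx^2},\qquad\mathcal A_{\rm mom}=\frac{\langle T^+_1T^-_1T^+_1T^-_1\rangle}{\langle T^+_1T^-_1\rangle^2}=\frac{k^2(k-1)}{Rx^2}.\tag{21}$$

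Here $k=1/R$ and $p=R$. The first value is (18). The second follows from (2) and is the known four-point amplitude [15]. Put $a=1-k$ and $b=1-p$. As $R\to1$, (21) predicts $\mathcal A_{\rm mix}/\mathcal A_{\rm mom}\simeq\gamma/a$.

We calculate this ratio on the world-sheet, without using the Ward identities. With $V_k=e^{(2-k)\phi}$, the unnormalized amplitudes are

$$\begin{aligned}I_{\rm mix}&=\int d^2z\,|z|^{-k^2}\frac{1-z}{|1-z|}\,\langle V_k(z)V_k(0)V_p(1)V_p(\infty)\rangle,\\I_{\rm mom}&=\int d^2z\,|z|^{-k^2}|1-z|^{k^2}\,\langle V_k(z)V_k(0)V_k(1)V_k(\infty)\rangle.\end{aligned}\tag{22}$$

They are defined by analytic continuation from $\mathrm{Re}\,a,\mathrm{Re}\,b>0$. We stay in this domain by taking $R=e^{i\theta}$ with $\theta\to0$. Then

$$ab=a+b=2-2\cos\theta.$$

The DOZZ coupling [16] of two $V_k$ to the Liouville state of weight $1+h^2$ is, up to a power of $\mu$,

$$\frac{\Upsilon(2-k)^2\,\Upsilon(2+2ih)}{\Upsilon(1+ih)^2\,\Upsilon(a+ih)\,\Upsilon(a-ih)}\simeq\frac{-2ih}{h^2+a^2}.\tag{23}$$

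The last form holds for small $a$ and $h$. It uses $\Upsilon(y)=\Upsilon(2-y)$, $\Upsilon(1)=1$, and $\Upsilon(y)\simeq y$ near zero.

In the region $|z|<\frac12$, the leading term of the conformal block gives $\int d^2z\,|z|^{-2+2h^2}\simeq\pi/h^2$. This cancels the factor $h^2$ from the two couplings. The region therefore contributes

$$\int_{-\infty}^\infty\frac{H(h)\,dh}{(h^2+a^2)(h^2+b^2)}=\frac{\pi\,[H_0+O(a,b)]}{ab(a+b)}.\tag{24}$$

Here $H$ is even in $h$ and analytic near $h=a=b=0$, and we have taken the residues at $h=ia$ and $h=ib$. Its value $H_0\ne0$ at the origin is the same for both integrals in (22). For $I_{\rm mom}$ one sets $b=a$, and the region $|z|>2$ gives an equal contribution.

In the remaining channels the $z$ integral converges at $h=0$. The couplings give $h^2/(h^2+e^2)^2$ with $e=(a+b)/2$, so these regions contribute only $O(1/e)$. We obtain

$$I_{\rm mix}\simeq\frac{\pi H_0}{ab(a+b)},\qquad I_{\rm mom}\simeq\frac{\pi H_0}{a^3}.$$

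The unnormalized two-point amplitudes behave as $1/a^2$ and $1/b^2$, with a common coefficient, because of their leg factors. Hence

$$\frac{\mathcal A_{\rm mix}}{\mathcal A_{\rm mom}}\simeq\frac{ab}{a+b}\cdot\frac1a=\frac1a.\tag{25}$$

This gives $\gamma=1$. The integral could have produced any number, whereas the Ward identities allow only $0$ and $1$. The agreement is an independent test of conditions (II)–(IV).

We close with an explicit family of amplitudes. If there is one $T^+_n$ and one $U^+_w$, only the hook partitions contribute to (1). For two hooks the last product in (2) telescopes to

$$1-\frac{kw}{Y^2-\frac14(k-w)^2},$$

where $Y$ is the mean of $x+c/R+c'$ over the pairs of boxes. The term $1$ is the disconnected part. The hook characters satisfy [12]

$$\sum_{l=0}^{n-1}\chi^{(n-l,1^l)}(n_1,n_2,\dots)\,(-y)^l=\frac{\prod_i(1-y^{n_i})}{1-y}.$$

The connected amplitude, summed over all genera, is therefore

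$$\begin{aligned}&\Big\langle T^+_n\prod_iT^-_{n_i}\;U^+_w\prod_lU^-_{w_l}\Big\rangle\\&\quad=-kw\,\frac{\prod_i\varsigma(k_i\partial_y)}{\varsigma(\partial_y/R)}\,\frac{\prod_l\varsigma(w_l\partial_{y'})}{\varsigma(\partial_{y'})}\,\frac{G_k(y)\,G_p(Ry')}{(y+y'-x)^2-\frac14(k-w)^2}\Bigg|_{y=y'=x}.\end{aligned}\tag{26}$$

On the sphere, the four-point amplitude divided by its two-point amplitudes is $-kp/Rx^2$ for all $n$ and $w$. For two pairs of momentum modes, the same quantity carries the factor $\max(k,p)-1$ in place of $-1$ [15].

## 7 Summary

We have solved the $W_\infty$ Ward identities on a circle for all amplitudes of momentum and winding tachyons. The $W_{2,2}$ identity makes the amplitudes diagonal in two partitions. The identities at rational radii then leave two solutions, and the Liouville integral (25) selects (1)–(3).

Without winding modes, (1) is the matrix model partition function of [4]. Its limit $R\to\infty$ at fixed momenta is the amplitude of [3]. The relation proposed in [7] is thus contained as a special case, and its guessed connectivity matrices are not needed.

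The new factor in (2) couples two Fermi seas. It has the form of the bifundamental factor of instanton counting [17]. It also agrees with the way the vacuum free energy is written in [6], as a sum of logarithms over two half-infinite lattices. In (2) the particles of both lattices are allowed to move.

The result is perturbative and conditional. The classification in Section 5 is complete given (I)–(IV). We have supported (III) and (IV) by the boundary arguments of [7], but have not proved them from the integrals over moduli space, and (II) is assumed. A derivation of (2) from the twisted matrix model remains open.
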